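# Indirect Lossy Transmission of Gaussian Sources with Bandwidth Mismatch: Second-Order Asymptotics and Optimality of Hybrid Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transmitter observes $k$ samples of a Gaussian source and uses a Gaussian channel $n$ times. The receiver must reproduce both the observed source and a correlated hidden source. We determine the exact second-order asymptotics of the joint excess distortion probability for every bandwidth ratio $\rho=\lim n/k$. When the hidden constraint is active and $\rho\neq1$, the source and channel dispersions do not add. The optimum is attained by a hybrid code whose digital message selects the subspaces that carry an analog signal. The converse rests on a structure theorem: every code that approaches the Shannon limit responds asymptotically linearly to the channel noise. The same theorem shows that the minimum mean squared error exceeds the Shannon limit by the fraction $(2\sqrt{V_{\mathrm d}}+o(1))\sqrt{\log k/k}$. The constant $V_{\mathrm d}$ has a closed form, is positive exactly when $\rho\ne1$, and is smaller than the constant of the corresponding digital code.

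## I. Introduction

This paper studies the transmission of a Gaussian source over a Gaussian channel. The receiver wants the source itself and also a correlated hidden source that the transmitter never sees. Yang, Shi, Shao and Yuan [1] used such a pair to model data and its semantics. They found the dispersion for finite alphabets and a noiseless link, and left the quadratic Gaussian case open. Since the model describes a communication system, we seek the end-to-end limit with the noisy channel in place.

Three fluctuations of order $\sqrt k$ now matter: those of the observed source, the hidden source and the channel. The encoder sees only the first. Their variances would add if a favorable channel could make up for an unfavorable hidden source, and conversely. This requires a reconstruction whose quality follows the channel noise. Uncoded transmission has that property when $n=k$, and a digital code does not have it at all. For $n\ne k$, one must find how much analog behavior a code can keep while attaining the Shannon limit. We answer this question exactly.

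### A. Related Works and Discussions

Indirect source coding goes back to [2], and its dispersion was found in [3] and extended to two constraints in [1]. The dispersion of joint source-channel coding was found in [4], [5] for directly observed sources. There the dispersions add, and digital codes suffice. Non-Gaussian limits resembling ours, with a threshold optimized for each source realization, appear for Wyner–Ziv coding in the achievability bound of Li and Li [6] and the exact result of Zhou [7]. These two papers treat finite alphabets, and their Wyner–Ziv results concern a noiseless link.

An older line of work asks how fast the expected distortion converges. For $n=k$, uncoded Gaussian transmission is optimal under an average power constraint [8]. Pilc [9] and Wyner [10] obtained the upper bound $O(\sqrt{\log k/k})$ for discrete and Gaussian sources, respectively. Kochman, Ordentlich and Polyanskiy [11] proved a lower bound of order $k^{-1/2}$ for a binary source and channel with $\rho>1$. They left open the true order and the case $\rho<1$, and asked whether a threshold effect is unavoidable. We settle these questions for the Gaussian pair.

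Our code belongs to the family of hybrid digital-analog schemes [12]–[16]. Conveying information by the choice of a subspace is familiar from noncoherent communication [17]. The auxiliary noisy copy of the source in our converse follows Ozarow [18] and [11], [14]. Our structure theorem is an approximate, high-dimensional counterpart of a classical fact: a density whose two conditionals are Gaussian with constant covariances is jointly Gaussian [19].

### B. Contributions and Organization

- We find the exact second-order asymptotics for every bandwidth ratio and every pattern of active constraints (Theorem 3).
- We prove that codes approaching the Shannon limit are locally linear, and determine the possible covariances of their linear part (Theorem 4).
- We find the leading term of the gap between the minimum mean squared error and the Shannon limit (Theorem 5).

Section II gives the definitions. Sections III and IV give achievability and converse bounds. Section V states the asymptotic results, Section VI treats mean squared error, and Section VII concludes. The longer proofs are in the appendices.

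## II. Preliminaries

### A. The Block Setting

Logarithms are natural, and $\Phi$ is the standard Gaussian distribution function. We write $|\cdot|$ for the Euclidean or Frobenius norm, $|\cdot|_{\rm op}$ for the operator norm, and $\|Q\|^2=\mathbb E|Q|^2$. For sequences of random vectors or matrices,

$$Q\approx Q'\quad\text{means}\quad\|Q-Q'\|^2=o(k).$$

The observed block is $X\sim\mathcal N(0,TI_k)$. The hidden block is $S=X+\sigma W$, where $\sigma>0$ and $W$ is an independent standard Gaussian vector. Every correlated, nondegenerate Gaussian pair takes this form after centering and scaling. The channel output is $B=A+N$, with $N\sim\mathcal N(0,I_n)$ independent of the sources.

**Definition 1.** A $(k,n)$ code consists of a measurable encoder $A=f(X)$, with $|f(x)|^2\le nP$ for all $x$, and a measurable decoder $B\mapsto(Z,Y)\in\mathbb R^k\times\mathbb R^k$. The infimum over codes of

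$$\mathbb P\big[\,|S-Z|^2>kd_s\ \text{ or }\ |X-Y|^2>kd_x\big]$$

is denoted by $\epsilon^\star(k,n)$.

Randomization does not help, since the randomness can be fixed. We assume $P>0$ and $0<\min\{d_s-\sigma^2,d_x\}<T$, and choose units so that

$$\min\{d_s-\sigma^2,d_x\}=1.\tag{1}$$

A constraint is *active* if it attains this minimum. The rate-distortion function, capacity, channel dispersion and bandwidth ratio are

$$R=\tfrac12\log T,\quad C=\tfrac12\log(1+P),\quad V=\frac{P(P+2)}{2(1+P)^2},\quad\rho=\frac RC.\tag{2}$$

All limits are taken as $k\to\infty$ with $n/k\to\rho$.

### B. Information Densities

Let $w(b|a)$ be the channel density and $p^\star$ the density of $\mathcal N(0,(1+P)I_n)$. Then

$$\imath:=\log\frac{w(B|A)}{p^\star(B)}=nC+\frac{|A|^2-nP}{2(1+P)}+q_c,\qquad q_c:=\frac{2\langle A,N\rangle-P(|N|^2-n)}{2(1+P)}.\tag{3}$$

In particular, $\imath\le nC+q_c$. For an estimator $g(B)$ of $X$, put

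$$J_k=\frac{|X|^2/T-k}{2\sqrt k},\qquad\Delta_g=\frac{k-|X-g(B)|^2}{2\sqrt k}.\tag{4}$$

Here $J_k$ converges in law to $J\sim\mathcal N(0,\frac12)$. With $\phi$ the standard Gaussian density,

$$\Sigma_g:=\log\frac{\phi(X-g(B))}{p_X(X)}=kR+\sqrt k\,(J_k+\Delta_g).\tag{5}$$

Given $(X,B)$, the variable $|S-Z|^2$ is a scaled noncentral chi-square variable, stochastically increasing in $|X-Z|$. Let $\mathcal V_h=\sigma^2+\sigma^4/2$. By the central limit theorem and monotonicity, an active hidden constraint holds with conditional probability $\Phi(\Delta_Z/\sqrt{\mathcal V_h})+o(1)$, uniformly in $\Delta_Z$. We therefore define

$$\psi(\Delta)=\begin{cases}\Phi(\Delta/\sqrt{\mathcal V_h}),&d_s-\sigma^2<d_x,\\ 1\{\Delta\ge0\}\,\Phi(\Delta/\sqrt{\mathcal V_h}),&d_s-\sigma^2=d_x,\\ 1\{\Delta\ge0\},&d_s-\sigma^2>d_x.\end{cases}\tag{6}$$

We also need one fact about quadratic forms. Let $q=\langle c,N\rangle+\frac12(N^\top MN-\operatorname{tr}M)$ with $M$ symmetric. Its variance is $|c|^2+\frac12|M|^2$. Diagonalizing $M$ gives, for $|\theta||M|_{\rm op}\le\frac12$,

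$$\log\mathbb Ee^{\theta q}=\tfrac12\theta^2\operatorname{Var}[q]\,\big(1+O(|\theta||M|_{\rm op})\big).\tag{7}$$

### C. Hybrid Covariances

Put $\alpha_0=\min\{1,\rho\}$ and $E_0=\min\{\rho P,(1+P)^\rho-1\}$, and let

$$\mathcal H=\{(\alpha,r):0\le\alpha\le\alpha_0,\ 0\le r<1,\ \alpha r\le E_0(1-r)\}.\tag{8}$$

The number of analog dimensions will be about $\alpha k$, and $r$ will be the squared correlation between source and channel output in each of them. Let $\mathcal K$ be the set of matrices

$$\mathsf K(\alpha,r)=\begin{pmatrix}\rho V&\alpha r\frac{P+2}{2(1+P)}\\ \alpha r\frac{P+2}{2(1+P)}&\alpha(r-\frac{r^2}2)\end{pmatrix},\qquad(\alpha,r)\in\mathcal H.\tag{9}$$

We write $(\xi_c,\xi_a)$ for a centered Gaussian pair with covariance $\mathsf K(\alpha,r)$, independent of $J$. Define the *digital dispersion*

$$V_{\mathrm d}=\rho V-\alpha_0\Big(\frac{r^\star}{1+P}+\frac{(r^\star)^2}2\Big),\qquad r^\star=\frac{E_0}{E_0+\alpha_0}.\tag{10}$$

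**Proposition 1.** The map $(\alpha,r)\mapsto(\mu_1,\mu_2)=(\alpha r,\alpha r^2)$ takes $\mathcal H$ onto the compact set defined by

$$\mu_1^2\le\alpha_0\mu_2,\qquad\mu_1^2\le E_0(\mu_1-\mu_2).\tag{11}$$

Hence $\mathcal K$ is compact. The minimum of $\operatorname{Var}[\xi_c-\xi_a]$ over $\mathcal H$ is $V_{\mathrm d}$, attained at $(\alpha_0,r^\star)$. It is zero if and only if $\rho=1$.

*Proof.* Points of the image satisfy (11), which implies $0\le\mu_2\le\mu_1\le E_0$. Conversely, if (11) holds and $\mu_1>0$, take $r=\mu_2/\mu_1$ and $\alpha=\mu_1^2/\mu_2$. If $\mu_1=0$, take $r=0$.

The variance equals $\rho V-\alpha\omega(r)$, where $\omega(r)=r/(1+P)+r^2/2$. For $r\le r^\star$ we have $\alpha\omega(r)\le\alpha_0\omega(r^\star)$. For $r\ge r^\star$ we have $\alpha\omega(r)\le E_0e(r)$, where $e(r)=(1-r)\omega(r)/r$, with equality at $(\alpha_0,r^\star)$. The function $e$ is strictly decreasing for $r\ge\frac12-\frac1{1+P}$. Since $E_0/\alpha_0\ge\log(1+P)\ge P/(1+P)$, we have $r^\star\ge P/(1+2P)$, which lies in that range. This identifies the minimum.

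Let $r_0=P/(1+P)$, so that $V=\omega(r_0)$. If $\rho\le1$, then $r^\star\le r_0$ and $V_{\mathrm d}=\rho(\omega(r_0)-\omega(r^\star))$. If $\rho\ge1$, then $r^\star\ge r_0$ and $V_{\mathrm d}=\rho P(e(r_0)-e(r^\star))$. Finally, $r^\star=r_0$ exactly when $\rho=1$. ∎

## III. Achievability Bound

Fix $r\in[0,1)$ and put $\nu=1/(1-r)$, so that $r\nu=\nu-1$. Choose an integer $0\le\ell\le\min\{k,n\}-2$ and a number $T'\in(1,2T]$ such that

$$u_0^2:=k(T'-1)-\ell r\nu\ge0,\qquad a_0^2:=nP-\ell r\nu\ge0.\tag{12}$$

Split each vector of $\mathbb R^k$ or $\mathbb R^n$ into three blocks: the first $\ell$ coordinates, the middle coordinates, and the last coordinate. The set

$$\mathcal C=\{x\in\mathbb R^k:|x_1|^2=\ell\nu,\ |x_2|^2=k-\ell,\ x_3=u_0\}$$

lies on the sphere of radius $\sqrt{kT'}$. Let $p_0$ be the Gaussian density on $\mathbb R^n$ with mean $(0,0,a_0)$ and independent coordinates, of variance $\nu$ in the first block and $1$ elsewhere. Put

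$$I_0=\tfrac k2\log T'-\tfrac\ell2\log\nu,\qquad M=\lceil k^2e^{I_0}\rceil.$$

By (12) and concavity of the logarithm, $I_0\ge0$.

The codebook consists of independent Haar-distributed orthogonal matrices $O_i$ on $\mathbb R^k$ and $O_i'$ on $\mathbb R^n$, for $1\le i\le M$.

*Encoder.* Find the first $j$ for which $O_j^\top\sqrt{kT'}X/|X|$ is within $2k^{-1/2}$ of $\mathcal C$, and let $x$ be a nearest point of $\mathcal C$. If there is no such index, take $j=1$ and any $x\in\mathcal C$. Send $A=O_j'(\sqrt r\,x_1,0,a_0)$. Then $|A|^2=nP$.

*Decoder.* Look for a unique $i$ such that $b=O_i'^\top B$ satisfies $p_0(b)/p^\star(b)\ge k^2M$. Output $Z=Y=\sqrt{T/T'}\,O_i\hat x$, where $\hat x=(\sqrt r\,b_1,0,u_0)$. If there is no unique such index, output $0$.

Let $N_1$ be the first block of $O_j'^\top N$, let $\varrho=|X|/\sqrt{kT}$, and put

$$q_a=(1-r)\sqrt r\,\langle x_1,N_1\rangle-\tfrac r2(|N_1|^2-\ell).\tag{13}$$

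**Theorem 1 (Achievability).** Outside an event of probability $O(k^{-2})$, the condition

$$nC-\tfrac k2\log T'+q_c-q_a\ge5\log k\tag{14}$$

implies that the decoder finds $j$ and that

$$\sqrt{T'/T}\,O_j^\top(X-Y)=(x-\hat x)+(\varrho-1)x+e,\qquad|e|\le2\varrho k^{-1/2},\tag{15}$$

where $|x-\hat x|^2=k-2q_a$ and $\langle x,x-\hat x\rangle=k-\sqrt r\langle x_1,N_1\rangle$. This remains true if the encoder uses $|X|$ to choose among boundedly many independent codebooks and the decoder searches all of them.

*Proof.* Let $\mathcal C'$ be the $k^{-1/2}$-neighborhood of $\mathcal C$. Consider the Gaussian law on $\mathbb R^k$ with mean $(0,0,u_0)$, variance $\nu$ in the first block and variance $1$ elsewhere. Under this law $|x_1|,|x_2|,x_3$ are independent, with densities bounded below near their values on $\mathcal C$ (omit $x_1$ if $\ell=0$). So $\mathcal C'$ has probability $\Omega(k^{-3/2})$.

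On $\mathcal C'$, the density of this law relative to $\mathcal N(0,T'I_k)$ is $e^{I_0+O(1)}$. Radial projection onto the sphere at most doubles the distance to $\mathcal C$. Each index therefore suits the encoder with probability $\Omega(k^{-3/2}e^{-I_0})$, and encoding fails with probability $e^{-\Omega(\sqrt k)}$.

For an index $i$ other than the transmitted one, $O_i'^\top B$ has the output law induced by a uniform input on the power sphere. For large $n$, the density of that law is at most a constant times $p^\star$ [20, Prop. 2]. By Markov's inequality and the union bound, some wrong index passes the test with probability $O(k^{-2})$. This holds for each codebook.

For the true index, expanding the squares gives

$$\log\frac{p_0(b)}{p^\star(b)}=nC+q_c-\tfrac\ell2\log\nu-q_a,$$

so (14) makes it pass. Finally, $x-\hat x=((1-r)x_1-\sqrt rN_1,x_2,0)$, which gives the remaining identities. ∎

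For $(\alpha,r)\in\mathcal H$ and $|t|=O(\sqrt{\log k})$, the *code with parameters* $(\alpha,r,t)$ uses

$$\ell=\max\{0,\lfloor\alpha k-k^{2/3}\rfloor\},\qquad\tfrac k2\log T'=nC-t\sqrt k.\tag{16}$$

If $n=\rho k+O(\sqrt k)$, all the requirements above hold for large $k$. By rotation invariance, $(q_c,q_a)$ is independent of $X$. By (3), (7) and (13), $(q_c,q_a)/\sqrt k$ converges to $(\xi_c,\xi_a)$ in law and in covariance.

## IV. Nonasymptotic Converse Bound

Fix an encoder and a set $\mathcal O$ with $\pi=\mathbb P[X\in\mathcal O]>0$, and condition on $X\in\mathcal O$. Let $p$ denote densities under the conditioned law; $\Sigma_g$ keeps its definition (5). For $\beta\ge0$ and an independent standard Gaussian vector $N_0$, put

$$G=\sqrt\beta X+N_0,\qquad\Lambda=\log\frac{w(B|A)}{p(B|G)},\tag{17}$$

$$\zeta_g=\frac{\beta(|X-g(B)|^2-|N_0|^2)+2\sqrt\beta\,\langle X-g(B),N_0\rangle}{2(1+\beta)}.\tag{18}$$

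**Theorem 2 (Converse).** There is a function $\chi$ of $(X,G)$ such that, for every estimator $g$ and every $\gamma>0$, with probability at least $1-2e^{-\gamma}$,

$$\Sigma_g+\log\pi-\gamma\ \le\ \Lambda+\chi-\zeta_g\ \le\ \imath+\gamma.\tag{19}$$

*Proof.* Take $\chi=\log\frac{p(G|X)}{p(G)}-\frac k2\log(1+\beta)$. Let $\tilde p$ be the law under which $B\sim p^\star$, $X\sim\mathcal N(g(B),I_k)$ given $B$, and $G$ is generated as in (17). Under $\tilde p$, the law of $G$ given $B$ is $\mathcal N(\sqrt\beta g(B),(1+\beta)I_k)$. Hence

$$\log\frac{p(B,G)}{\tilde p(B,G)}=\imath-\Lambda-\chi+\zeta_g,\qquad\log\frac{p(X|B,G)}{\tilde p(X|B,G)}=\Lambda+\chi-\zeta_g-\Sigma_g-\log\pi.$$

Each log-likelihood ratio is below $-\gamma$ with probability at most $e^{-\gamma}$. ∎

## V. Asymptotic Analysis

Define the nondecreasing function

$$\Gamma(\lambda)=\sup_{(\alpha,r)\in\mathcal H,\ t\in\mathbb R}\mathbb E\big[1\{t+\xi_c-\xi_a\ge0\}\,\psi(\lambda-t+\xi_a)\big].\tag{20}$$

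Here $\lambda$ is the margin left after the source has been observed, and $t$ is the part spent on protecting the digital message. The component $\xi_a$ of the channel fluctuation passes into the distortion. The remainder $\xi_c-\xi_a$ decides whether the digital message is decoded.

**Theorem 3 (Second-Order Asymptotics).** If $nC=kR+L\sqrt k+o(\sqrt k)$ with $L\in\mathbb R$, then

$$\lim_{k\to\infty}\epsilon^\star(k,n)=1-\mathbb E\,\Gamma(L-J),\qquad J\sim\mathcal N(0,\tfrac12).\tag{21}$$

*Proof.* See Appendix A for achievability and Appendix D for the converse. ∎

**Corollary 1.** The limit in (21) is at least $1-\mathbb E\psi(L-J+\xi_c)$, with equality if and only if $\rho=1$ or the hidden constraint is inactive. In particular, if only the hidden constraint is active and $\rho\ne1$, then

$$\lim_{k\to\infty}\epsilon^\star(k,n)>1-\Phi\bigg(\frac L{\sqrt{\frac12+\mathcal V_h+\rho V}}\bigg)\quad\text{for every }L.\tag{22}$$

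*Proof.* The integrand in (20) is at most $\psi(\lambda+\xi_c)$. If the hidden constraint is inactive, equality holds for $\alpha=0$ and $t=\lambda$, which recovers the dispersion in [5]. If $\rho=1$, it holds for $(\alpha_0,r^\star)$ and $t=0$.

In the remaining case, the objective is upper semicontinuous on $\mathcal K\times\mathbb R$ and vanishes uniformly as $|t|\to\infty$, so the supremum is attained. By Proposition 1, $t+\xi_c-\xi_a\ne0$ almost surely. Since $\psi$ is positive and strictly increasing on $(0,\infty)$, the pointwise inequality is almost surely strict on $\{\lambda+\xi_c>0\}$. ∎

**Remark 1.** For a noiseless link with $\log M=kR+L\sqrt k+o(\sqrt k)$, the limit is $1-\mathbb E\psi(L-J)$. The converse follows from $\mathbb Ee^{\Sigma_g}\le M$ and (5). Achievability follows from the covering step of Theorem 1 with $\ell=0$. This answers the Gaussian question of [1] for scalar sources, and does not require the next theorem.

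The converse for a noisy channel requires the law of $\Lambda$ for an arbitrary good code. The following theorem supplies it.

**Theorem 4 (Local Linearity).** In the setting of Section IV, suppose that $\pi$ is bounded away from zero, that $\beta\to0$, and that

$$\|X-\mathbb E[X|B,G]\|^2\le k+o(k).$$

Then there is a random vector $\mathcal T^+$ that contains $(X,G)$ and is independent of $N$. There are also functions $\hat U\in\mathbb R^k$, $c\in\mathbb R^n$ and $H\in\mathbb R^{n\times k}$ of $\mathcal T^+$, with $|H|_{\rm op}\le\log k$, for which the following hold.

(i) The conditional means are asymptotically affine in the noise:

$$\mathbb E[X|B,G]\approx\hat U+H^\top N,\qquad A-\mathbb E[A|B,G]\approx c-HH^\top N.\tag{23}$$

(ii) With $q_a=\langle c,N\rangle-\frac12(|H^\top N|^2-|H|^2)$,

$$\Lambda=\mathbb E[\Lambda|\mathcal T^+]+q_a+F,\qquad\mathbb EF^2\le\|\nabla_NF\|^2=o(k).\tag{24}$$

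(iii) The distance from $\mathcal K$ of the conditional covariance of $(q_c,q_a)/\sqrt k$ given $\mathcal T^+$ tends to zero in probability.

*Proof.* See Appendices B and C. ∎

## VI. Case Study: Mean Squared Error

Fix $\rho>0$, let $n=\lfloor\rho k\rfloor$, and scale the source so that $T=(1+P)^\rho$. Let $D^\star_k$ be the infimum of $\|X-Y\|^2/k$ over $(k,n)$ codes. The Shannon limit is then $1$, and the ratio to it does not depend on the scaling. The minimum mean squared error for the hidden source is $\sigma^2+D_k^\star$.

**Theorem 5.** For every $P>0$ and $\rho>0$,

$$D_k^\star=1+\big(2\sqrt{V_{\mathrm d}}+o(1)\big)\sqrt{\frac{\log k}k}.\tag{25}$$

*Proof.* The converse is in Appendix E. For achievability, fix $\eta>0$ and use the code with parameters $(\alpha_0,r^\star,t)$, where $t=\sqrt{(V_{\mathrm d}+\eta)\log k}$. We have $\operatorname{Var}[q_c-q_a]=kV_{\mathrm d}+o(k)$. By (7) and the Chernoff bound, (14) fails with probability $O(k^{-1/2-\eta'})$ for some $\eta'>0$.

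In all cases $|Y|\le\sqrt{T/T'}(|B|+|u_0|)$, so every moment of $|X-Y|^2/k$ is bounded. By Hölder's inequality, the failure events contribute $o(k^{-1/2})$ to its mean. On their complement, (15) and the triangle inequality in $L^2$ bound the contribution by

$$\frac T{kT'}\big(\sqrt k+O(1)\big)^2=1+\frac{2t}{\sqrt k}+O(k^{-1/2}).$$

Let $\eta\to0$. ∎

The digital choice $\alpha=0$ is a separate source and channel code, and gives $\rho V$ in place of $V_{\mathrm d}$. The table compares the two.

| $P$ | $\rho$ | $\rho V$ | $V_{\mathrm d}$ | $\sqrt{V_{\mathrm d}/(\rho V)}$ |
|---|---|---|---|---|
| $1$ | $2$ | $3/4$ | $7/36$ | $0.51$ |
| $3$ | $1/2$ | $15/64$ | $23/576$ | $0.41$ |

For $\rho>1$, systematic schemes give the analog signal power $P$ in each of $k$ dimensions. In our family this is $\alpha=1$ and $r=P/(1+P)$, with the constant $(\rho-1)V>V_{\mathrm d}$. The optimal code spends almost all its power on the analog signal, and conveys the digital message through the subspace in which that signal lies.

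## VII. Conclusion

We determined the second-order limit of Gaussian indirect transmission with observed source reconstruction, and the leading correction to the minimum mean squared error, for every bandwidth ratio. Both converses follow from the local linearity of good codes, and one family of hybrid codes attains both limits.

The results assume scalar memoryless sources and a power constraint on every codeword. The proofs give no rates for the remainder terms. Appendix B does not use the source covariance, so it may also be useful for vector sources and parallel channels.

## Appendix A: Proof of the Achievability Part of Theorem 3

For fixed parameters $(\alpha,r,t)$, we have $\varrho=1+J_k/\sqrt k+O_{\mathbb P}(1/k)$ and $T/T'=1-2(L-t+o(1))/\sqrt k$. When (15) holds, expanding its square gives

$$\Delta_Y=L-J_k-t+q_a/\sqrt k+o_{\mathbb P}(1).\tag{26}$$

On that event, an inactive constraint fails with vanishing probability.

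Fix $\eta>0$ and cover $[-1/\eta,1/\eta]$ by finitely many disjoint intervals $[\lambda_i,\lambda_i+\eta)$. Choose $(\alpha_i,r_i,t_i)$ within $\eta$ of the supremum defining $\Gamma(\lambda_i-2\eta)$. When $L-J_k$ falls in the $i$th interval, use the code with parameters $(\alpha_i,r_i,t_i+\eta)$. Otherwise use any of these codes.

This leaves a slack of $\eta$ in both (14), after division by $\sqrt k$, and (26). By Theorem 1 and the convergence of $(q_c,q_a)/\sqrt k$, the conditional success probability on the $i$th interval is at least $\Gamma(\lambda_i-2\eta)-\eta-o(1)$. Some realization of the codebooks does as well as the average. A monotone function is continuous almost everywhere, so letting $\eta\to0$ yields $\mathbb E\Gamma(L-J)$. ∎

## Appendix B: Auxiliary Results for the Converse

We enlarge the probability space as needed. A *fresh* vector is standard Gaussian and independent of everything introduced before it. All conditioning is on finite-dimensional random vectors.

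For $Q\in\mathbb R^d$ with $d\in\{k,n\}$, put

$$\bar h(Q|\mathcal F)=h(Q|\mathcal F)-\tfrac d2\log(2\pi e),\qquad\operatorname{mmse}(Q|\mathcal F)=\|Q-\mathbb E[Q|\mathcal F]\|^2.$$

An estimate $u$ of $Q$ is *good* if $\|Q-u\|^2\le d+o(k)$. We call $Q$ *white given* $\mathcal F$ if $\bar h(Q|\mathcal F)\ge-o(k)$ and $\mathbb E[Q|\mathcal F]$ is good. We use four standard facts.

**(F1)** If $u$ is a function of $\mathcal F$, the mean relative entropy of $P_{Q|\mathcal F}$ from $\mathcal N(u,I)$ is $\frac12(\|Q-u\|^2-d)-\bar h(Q|\mathcal F)$. Thus $\operatorname{mmse}(Q|\mathcal F)\ge d+2\bar h(Q|\mathcal F)$. If $\bar h(Q|\mathcal F)\ge-o(k)$ and $u$ is good, it follows that $Q$ is white given $\mathcal F$ and $u\approx\mathbb E[Q|\mathcal F]$.

**(F2)** A law at relative entropy $D$ from $\mathcal N(u,I)$ can be coupled to it with mean squared distance at most $2D$ [21]. So if $Q$ is white given $\mathcal F$, then $Q\approx\mathbb E[Q|\mathcal F]+N'$ for a standard Gaussian $N'$ independent of $\mathcal F$.

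**(F3)** Let $Q_s=\sqrt sQ+N'$ with $N'$ fresh. The I-MMSE formula [22] and monotonicity of the mmse give

$$\tfrac s2\operatorname{mmse}(Q|\mathcal F,Q_s)\le I(Q;Q_s|\mathcal F)\le\tfrac s2\operatorname{mmse}(Q|\mathcal F).$$

By data processing, the upper bound also holds for $I(Q';Q_s|\mathcal F)$, where $Q'$ is any earlier variable.

**(F4)** Let $N'$ be standard Gaussian and independent of $\mathcal F$, and put $H=\mathbb E[N'Q^\top|\mathcal F]$. Orthogonal projection gives

$$\|Q-\mathbb E[Q|\mathcal F]-H^\top N'\|^2=\operatorname{mmse}(Q|\mathcal F)-\|H\|^2.$$

In particular, $\|H\|\le\|Q\|$.

**Definition 2.** A sequence $(X,B;\mathcal T,\mathcal R)$, with $X\in\mathbb R^k$, $B\in\mathbb R^n$ and $\|X\|^2+\|B\|^2=O(k)$, is a *balanced system* if:

- $\mathcal T$ contains $X$, $B$ is white given $\mathcal T$, and $I(B;\mathcal T|X)=o(k)$;
- $\mathcal R$ contains $B$, $X$ is white given $\mathcal R$, and $I(X;\mathcal R|B)=o(k)$.

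For such a system, write

$$U=\mathbb E[X|\mathcal R],\quad A=\mathbb E[B|\mathcal T],\quad\hat U=\mathbb E[U|\mathcal T],\quad\hat A=\mathbb E[A|\mathcal R].$$

The system is *exact* if $B-A$ is standard Gaussian and independent of $\mathcal T$, and $\mathcal R=(B,G)$ for some function $G$ of $\mathcal T$.

One may read $\mathcal T$ and $\mathcal R$ as the knowledge of the transmitter and of the receiver. The definition of a balanced system is symmetric under exchanging them, and the proof of linearity depends on this symmetry.

**Lemma 1 (Stability).** Let $(X,B;\mathcal T,\mathcal R)$ be balanced. In (b) and (c), primes refer to a second balanced system.

(a) Suppose $B^*=A^*+N\approx B$, where $A^*$ is a function of $\mathcal T$ and $N$ is standard Gaussian and independent of $\mathcal T$. Then for some $\beta\to0$ and $G=\sqrt\beta X+N_0$ with $N_0$ fresh, the system $(X,B^*;(\mathcal T,G),(B^*,G))$ is balanced and exact.

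(b) If $X'\approx X$ and $B'\approx B$, then $U'\approx U$ and $A'\approx A$.

(c) If $U'\approx U$ and $B'\approx B$, then $\hat A'\approx\hat A$.

*Proof.* We begin with a construction for an arbitrary $B'\approx B$. Choose positive $\tau\to0$ with $\|B-B'\|^2=o(\tau k)$, and put $B^\tau=B+\sqrt\tau N'$ with $N'$ fresh. We have $\bar h(B|B^\tau)\le\frac n2\log\tau$. Also, by whiteness and (F1),

$$\bar h(B|B^\tau,\mathcal T)=\bar h(B|\mathcal T)+\tfrac n2\log\tau-\bar h(B^\tau|\mathcal T)\ge\tfrac n2\log\tau-o(k).$$

Therefore

$$I(\mathcal T;B|B^\tau)=o(k).\tag{27}$$

This step used only that $B$ is white given $\mathcal T$. It follows that $I(X;\mathcal R|B^\tau)=I(X;B|B^\tau)+I(X;\mathcal R|B)=o(k)$. By (F3), $I(X;B^\tau|B')=o(k)$ as well.

Choose positive $\beta\to0$ so slowly that these last two informations are $o(\beta k)$, and put $G=\sqrt\beta X+N_0$. Then

$$I(X;G|B^\tau)\le I(X;\mathcal R|B^\tau)+\tfrac\beta2\operatorname{mmse}(X|\mathcal R)\le\tfrac\beta2(k+o(k)),$$

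$$I(X;G|B')\le I(X;B^\tau|B')+I(X;G|B^\tau)\le\tfrac\beta2(k+o(k)).$$

The lower bound in (F3) shows that

$$\mathbb E[X|B^\tau,G]\ \text{ and }\ \mathbb E[X|B',G]\ \text{ are good estimates of }X.\tag{28}$$

(a) Take $B'=B^*$, so that $\mathbb E[X|B^*,G]$ is good. Let $B^{*\tau}$ be $B^*$ plus fresh noise of variance $\tau$. For functions $Q_1,Q_2$ of $\mathcal T$, apply (27) to $B^*$ and then use (F3):

$$I(Q_1;B^*|Q_2)\le I(Q_1;B^{*\tau}|Q_2)+o(k)\le I(Q_1;B|Q_2)+o(k).$$

In particular, $I(\mathcal T;B^*|X)=o(k)$ and $\bar h(X|B^*)\ge\bar h(X|B)-o(k)\ge-o(k)$. Adding $G$ gives the receiver at most $\beta\|X\|^2/2=o(k)$ information about $X$, and gives the transmitter none about $B^*$. This proves (a).

(b) By (28), $u=\mathbb E[X|B^\tau,G]$ is good for $X$, hence for $X'$. By (F3),

$$\bar h(X'|\mathcal R',B^\tau,G)\ge\bar h(X'|\mathcal R')-\frac{\|B-B'\|^2}{2\tau}-\frac\beta2\|X\|^2\ge-o(k).$$

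Both $u$ and $U'$ are good estimates of $X'$ and functions of $(\mathcal R',B^\tau,G)$, so (F1) gives $U'\approx u$. The same argument gives $U\approx u$. By symmetry, $A'\approx A$.

(c) By (F2), write $X\approx U+\tilde N$ and $X'\approx U'+\tilde N'$, where the two standard Gaussian vectors are independent of $\mathcal R$ and $\mathcal R'$, respectively. Recouple the systems as follows. Keep the joint law of $(\mathcal R,\mathcal R')$, take $\tilde N=\tilde N'$ independent of both, and draw the rest of each system from its conditional law given $(\mathcal R,\tilde N)$ or $(\mathcal R',\tilde N')$.

Each system keeps its law, and now $X\approx X'$. By (b), $A\approx A'$. Conditioning on $(\mathcal R,\mathcal R')$ gives $\hat A\approx\hat A'$. ∎

In a balanced system, use (F2) to write $B\approx A+N$ and $X\approx U+\tilde N$. Here $N$ is standard Gaussian and independent of $\mathcal T$, and $\tilde N$ is standard Gaussian and independent of $\mathcal R$. In an exact system take $N=B-A$. Define the $n\times k$ matrices

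$$H_{\mathcal T}=\mathbb E[NU^\top|\mathcal T],\qquad H_{\mathcal R}=\mathbb E[A\tilde N^\top|\mathcal R].$$

For a matrix $H$, let $H^{[\kappa]}$ be obtained by setting its singular values above $\kappa$ to zero.

**Lemma 2 (Linearization).** In a balanced system:

(a) $U\approx\hat U+H_{\mathcal T}^\top N$ and $A\approx\hat A+H_{\mathcal R}\tilde N$.

(b) $H_{\mathcal R}^{[\kappa]}\approx H_{\mathcal R}$ for every sequence $\kappa\to\infty$.

(c) If the system is exact, then $H_{\mathcal T}\approx H_{\mathcal R}$.

*Proof.* (a) Let $m=\|A-\hat A\|^2$ and $m'=\|U-\hat U\|^2$, both $O(k)$. We claim that

$$m'+\big(m'-\|H_{\mathcal T}\|^2\big)\le m+o(k).\tag{29}$$

First suppose the system is exact, and write $U=u(B,G)$. Fix $\delta\in(0,1)$ and put $\theta=1-\delta$. With $N''$ fresh, define

$$N'=\theta N+\sqrt{1-\theta^2}\,N'',\quad B'=A+N',\quad U'=u(B',G),\quad\bar U=\tfrac12(U+U').$$

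Given $B$, observing $B'$ is equivalent to observing $\delta A+\sqrt{1-\theta^2}N''$. Its signal-to-noise ratio is $\delta/(2-\delta)$. By (F3) and (F1),

$$\operatorname{mmse}(X|\mathcal R,B')\ge k-\frac\delta{2-\delta}m-o(k).$$

Both $U$ and $U'$ are good, so the parallelogram law gives $\|X-\bar U\|^2\le k-\frac14\|U-U'\|^2+o(k)$. Hence

$$\tfrac14\|U-U'\|^2+\big\|\bar U-\mathbb E[X|\mathcal R,B']\big\|^2\le\frac\delta{2-\delta}m+o(k).\tag{30}$$

Given $\mathcal T$, expand $U$ in Hermite polynomials of $N$, and let $w_l$ be the mean squared norm of the part of degree $l$. Then $\sum_{l\ge1}w_l=m'$, $w_1=\|H_{\mathcal T}\|^2$, and

$$\tfrac14\|U-U'\|^2=\tfrac12\sum_{l\ge1}(1-\theta^l)w_l\ge\tfrac\delta2\big[w_1+(2-\delta)(m'-w_1)\big].\tag{31}$$

Combine (30) and (31), divide by $\delta k/2$, and let $k\to\infty$ and then $\delta\to0$. This proves (29) for exact systems.

For a general system, pass to the exact system of Lemma 1(a) with $B^*=A+N$. By Lemma 1(b) and (c), $U^*\approx U$ and $\hat A^*\approx\hat A$. Since $N_0$ is fresh, conditioning on $(\mathcal T,G)$ and using (F4) gives $\hat U^*\approx\hat U$ and $H_{\mathcal T^*}\approx H_{\mathcal T}$. Each term of (29) thus changes by $o(k)$, and (29) holds in general.

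Exchanging the two sides in (29) gives $m+(m-\|H_{\mathcal R}\|^2)\le m'+o(k)$. The two terms in parentheses are nonnegative by (F4). Therefore

$$m,\quad m',\quad\|H_{\mathcal T}\|^2,\quad\|H_{\mathcal R}\|^2\quad\text{agree up to }o(k),\tag{32}$$

and (F4) gives (a).

(b) Let $\Pi$ project onto the right singular vectors of $H_{\mathcal R}$ with singular values above $\kappa$. Its expected rank is at most $m/\kappa^2=o(k)$. The reflected vector $\tilde N'=(I-2\Pi)\tilde N$ is standard Gaussian and independent of $\mathcal R$, and $\tilde N'\approx\tilde N$.

Draw a second copy of the system with the same $\mathcal R$ and with $\tilde N'$ in place of $\tilde N$. Then $X'\approx X$, so $A'\approx A$ by Lemma 1(b). By (a), $H_{\mathcal R}\Pi\tilde N\approx0$, which is equivalent to $H_{\mathcal R}\Pi\approx0$.

(c) Fix $\kappa\ge1$ and $\delta$, and put $H=H_{\mathcal R}^{[\kappa]}$. By (30)–(32),

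$$\|\bar U-\mathbb E[X|\mathcal R,B']\|^2=O(\delta^2k)+o(k).$$

The vector $v=H^\top(B'-B)$ is a function of $(\mathcal R,B')$, and $\|v\|^2\le2\kappa^2\delta n$. By the orthogonality principle,

$$\mathbb E\langle X-\bar U,v\rangle=O(\kappa\delta^{3/2}k)+o(k).\tag{33}$$

Now $B'-B=-\delta(B-A)+\sqrt{1-\theta^2}N''$, and $\tilde N$ is independent of $(B,H)$. Thus

$$\mathbb E\langle X-U,v\rangle=\delta\,\mathbb E\langle H\tilde N,A\rangle+o(k)=\delta\|H\|^2+o(k).$$

By (a), $\bar U-U\approx\frac12H_{\mathcal T}^\top(N'-N)$, so

$$\mathbb E\langle\bar U-U,v\rangle=\delta\,\mathbb E\langle H_{\mathcal T},H\rangle+O(\kappa\delta^2k)+o(k).$$

Insert both identities in (33), divide by $\delta k$, and let $k\to\infty$ and then $\delta\to0$. We obtain $\mathbb E\langle H_{\mathcal T},H\rangle=\|H\|^2+o(k)$ for each fixed $\kappa$, and hence for some sequence $\kappa\to\infty$. With (b) and (32), this gives $\|H_{\mathcal T}-H_{\mathcal R}\|^2=o(k)$. ∎

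The last lemma connects balanced systems to codes.

**Lemma 3.** Let $(X,B)$ be generated by an encoder $f$ as in Section II. Suppose the law of $(X',B')$ has relative entropy $o(k)$ from that of $(X,B)$, and $g(B')$ is a good estimate of $X'$. Then $(X',B';X',B')$ is balanced, with $U'\approx g(B')$ and $A'\approx f(X')$.

*Proof.* Use the chain rule and apply (F2), first to $X'/\sqrt T$ and then to $B'$ given $X'$. This gives

$$\|X'\|^2=kT+o(k),\quad\|B'-f(X')\|^2=n+o(k),\quad\|B'\|^2\le n(1+P)+o(k).$$

The identity in (F1) then gives $\bar h(X')=kR+o(k)$ and $\bar h(B'|X')=o(k)$. The maximum entropy bound gives $\bar h(B')\le nC+o(k)$. Hence $\bar h(X'|B')\ge-o(k)$, and (F1) completes the proof. ∎

## Appendix C: Proof of Theorem 4

Write $\doteq$ for equality of scalars up to an error of mean absolute value $o(k)$.

*Step 1: the system is balanced.* Since $\pi$ is bounded below, $|X|^2\doteq kT$ and $\bar h(X)=kR+o(k)$. Moreover,

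$$I(X;B,G)\le\tfrac n2\log(1+\|A\|^2/n)+o(k)\le nC+o(k).$$

So $\bar h(X|B,G)\ge-o(k)$, and the system with $\mathcal T=(X,G)$ and $\mathcal R=(B,G)$ is balanced and exact. The hypothesis and (F1) also give $\bar h(X|B,G)\le o(k)$. This forces $\|A\|^2=nP-o(k)$, so $|A|^2\doteq nP$.

*Step 2: a matrix known to both sides.* Extend the pair to a Markov chain $\mathcal R=\mathcal R_0,\ \mathcal T=\mathcal T_0,\ \mathcal R_1,\mathcal T_1,\dots$ in which every adjacent pair has the joint law of $\mathcal T$ and $\mathcal R$. The component $G$ is constant along the chain. By stationarity and data processing, for $j\ge1$,

$$I(\mathcal T;\mathcal R_j|\mathcal R)=I(\mathcal T;\mathcal R_j|G)-I(\mathcal R;\mathcal R_j|G)\le I(\mathcal T;\mathcal R_j|G)-I(\mathcal T;\mathcal R_{j+1}|G).$$

These terms sum to at most $I(X;B|G)\le nC$.

By Lemma 2(c), we can choose $j_0\to\infty$ with $j_0\|H_{\mathcal T}-H_{\mathcal R}\|=o(\sqrt k)$. Some $j\le j_0$ has $I(\mathcal T;\mathcal R_j|\mathcal R)=o(k)$. Let $H_0$ be the function $H_{\mathcal R}$ evaluated at $\mathcal R_j$. The triangle inequality along the chain gives $H_0\approx H_{\mathcal T}$.

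Put $\mathcal T^+=(\mathcal T,\mathcal R_j)$ and $\mathcal R^+=(\mathcal R,\mathcal R_j)$. This system is again balanced and exact. Lemma 1 gives $U^+\approx U$ and $\hat A^+\approx\hat A$. Lemma 2(c) and (F4) give

$$H_{\mathcal R^+}\approx H_{\mathcal T^+}\approx H_{\mathcal T}\approx H_0.$$

The matrix $H_0$ is a function of $\mathcal T^+$ and also of $\mathcal R^+$, so it can be substituted in both parts of Lemma 2(a):

$$X\approx U+\tilde N,\qquad U\approx\hat U+H_0^\top N,\qquad A\approx\hat A+H_0\tilde N.\tag{34}$$

Here $N$ is independent of $\mathcal T^+$, and $\tilde N$ is independent of $\mathcal R^+$.

*Step 3: substitution.* Let the errors in (34) have norm at most $\varepsilon_k\sqrt k$, with $\varepsilon_k\to0$. Choose $\kappa\to\infty$ with $\kappa\varepsilon_k\to0$ and $\kappa\le\log k$, and put $H=H_0^{[\kappa]}$. Since $H_0$ has the law of $H_{\mathcal R}$, Lemma 2(b) gives $H\approx H_0$. Also $HH_0^\top=HH^\top$ and $H^\top H_0=H^\top H$.

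By (34), we have $\tilde N\approx X-\hat U-H_0^\top N$ and $N\approx B-\hat A-H_0\tilde N$, with errors at most $2\varepsilon_k\sqrt k$. Multiplying by $H$ and $H^\top$, respectively, gives

$$A-\hat A\approx H\tilde N\approx c-HH^\top N,\qquad U-\hat U\approx H^\top N\approx c'-H^\top H\tilde N.\tag{35}$$

Here $c=H(X-\hat U)$ is a function of $\mathcal T^+$, and $c'=H^\top(B-\hat A)$ is a function of $\mathcal R^+$. This proves (i).

Differentiating the Gaussian mixture $p(b|G)$ gives $\nabla_b\log p(B|G)=\hat A-B$. Hence $\nabla_N\Lambda=A-\hat A$, while $\nabla_Nq_a=c-HH^\top N$. Part (ii) follows from (35) and the Gaussian Poincaré inequality, applied given $\mathcal T^+$.

*Step 4: the covariance.* Put $m_1=|H|^2$ and $m_2=|HH^\top|^2$. By orthogonality in (35), $\|c\|^2$, $\|c'\|^2$, $\mathbb Em_1$ and $\mathbb Em_2$ are $O(k)$. Since $|H|_{\rm op}\le\log k$, each linear or quadratic form in $N$ or $\tilde N$ below differs from its conditional mean by $o(k)$ in $L^2$. Thus (35) yields

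$$m_1\doteq|H\tilde N|^2\doteq|c-HH^\top N|^2\doteq|c|^2+m_2,$$

$$m_1\doteq\langle\hat A+H\tilde N,H\tilde N\rangle\doteq\langle A,c-HH^\top N\rangle\doteq\langle A,c\rangle.$$

In the same way, $m_1\doteq|c'|^2+m_2$ and $m_1\doteq\langle U,c'\rangle$. Also $|U|^2\doteq|X|^2-k\doteq k(T-1)$.

Let $(\mu_1,\mu_2)$ be any subsequential limit in law of the tight sequence $(m_1,m_2)/k$. Applying the Cauchy–Schwarz inequality to $\langle A,c\rangle$ and $\langle U,c'\rangle$ gives

$$\mu_1^2\le\min\{\rho P,T-1\}(\mu_1-\mu_2)\quad\text{almost surely}.$$

Since $H$ has rank at most $\min\{k,n\}$, we also have $\mu_1^2\le\alpha_0\mu_2$. These are the conditions (11). Finally, given $\mathcal T^+$,

$$\operatorname{Var}[q_c]\doteq nV,\qquad\operatorname{Var}[q_a]=|c|^2+\frac{m_2}2\doteq m_1-\frac{m_2}2,$$

$$\operatorname{Cov}[q_c,q_a]=\frac{2\langle A,c\rangle+Pm_1}{2(1+P)}\doteq m_1\frac{P+2}{2(1+P)}.$$

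Proposition 1 now gives (iii). ∎

## Appendix D: Proof of the Converse Part of Theorem 3

Consider any sequence of codes, and pass to a subsequence along which the success probability converges to its upper limit. We may assume that this limit is positive. Let $g_0$ be a reconstruction whose constraint is active, and define

$$\mathcal E=\{|X-g_0(B)|^2\le k+k^{2/3}\},\qquad\mathcal O=\{x:\mathbb P[\mathcal E|X=x]\ge1/k\}.$$

Success outside $\mathcal E$ has vanishing probability, and so does success with $X\notin\mathcal O$. Thus $\pi=\mathbb P[X\in\mathcal O]$ is bounded below. We now condition on $X\in\mathcal O$.

Given $X$, let $B^\circ$ have the law of $B$ conditioned on $\mathcal E$. Its conditional relative entropy from the law of $B$ is at most $\log k$. By Lemma 3, $(X,B^\circ;X,B^\circ)$ is balanced, and by (F2) we can arrange that $B\approx B^\circ$. Lemma 1(a) supplies $\beta\to0$ for which $\mathbb E[X|B,G]$ is good. Theorem 4 therefore applies, although the code itself may fail with large probability.

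Define a function $t$ of $\mathcal T^+$ by

$$\mathbb E[\Lambda|\mathcal T^+]+\chi=nC-t\sqrt k.$$

Fix $\eta>0$, and let $g$ range over the reconstructions with active constraints. By (3), (5) and the outer inequality of (19), each $\Delta_g$ is bounded above in probability. If some $\Delta_g<-K$, the conditional success probability is at most $\Phi(-K/\sqrt{\mathcal V_h})+o(1)$. For large fixed $K$, we thus lose at most $\eta+o(1)$ by requiring all $|\Delta_g|\le K$.

On that event, (18) gives $\zeta_g=o_{\mathbb P}(\sqrt k)$, because $\beta\to0$ and $N_0$ is independent of $(X,B)$. Apply (19) with $\gamma=\log k$, together with (3), (5) and (24). Except with vanishing probability, the event implies

$$t+\frac{q_c-q_a}{\sqrt k}\ge-\eta,\qquad\max_g\Delta_g\le L-J_k-t+\frac{q_a}{\sqrt k}+\eta.$$

The hidden noise $W$ is independent of all these variables. Averaging over it bounds the success probability by

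$$\mathbb E\Big[1\Big\{t+\frac{q_c-q_a}{\sqrt k}\ge-\eta\Big\}\,\psi\Big(L-J_k-t+\frac{q_a}{\sqrt k}+\eta\Big)\Big]+\eta+o(1).\tag{36}$$

Given $\mathcal T^+$, both $t$ and $J_k$ are fixed. Apply (7) to linear combinations of $q_c$ and $q_a$, and use Theorem 4(iii) and the compactness of $\mathcal K$. The conditional law of $(q_c,q_a)/\sqrt k$ then approaches the family $\{\mathcal N(0,\mathsf K):\mathsf K\in\mathcal K\}$ in Prokhorov distance, in probability.

With probability tending to one, we can therefore couple this pair to some $(\xi_c,\xi_a)$ so that both coordinates agree within $\eta$, except with conditional probability $\eta$. Using $t+3\eta$ in (20), the conditional expectation in (36) is at most $\Gamma(L-J_k+5\eta)+\eta$.

Multiply by $\pi$ and drop the indicator of $\mathcal O$. The original success probability is at most

$$\mathbb E\,\Gamma(L-J_k+5\eta)+2\eta+o(1),$$

with the expectation under the unconditioned source. Since $\Gamma$ is bounded and continuous almost everywhere, letting $k\to\infty$ and then $\eta\to0$ completes the proof. ∎

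## Appendix E: Proof of the Converse Part of Theorem 5

Take $\beta=0$ and $\pi=1$, and omit $G$. Put $\Xi=\imath-\Lambda=\log\frac{p(B)}{p^\star(B)}$. A code with decoder $g$ and mean squared error $D_k$ satisfies

$$kR-\tfrac k2\log D_k\le I(X;B)=\mathbb E\Lambda\le nC-\mathbb E\Xi.\tag{37}$$

Since $nC\le kR$, it suffices to show that $\mathbb E\Xi\ge(1-o(1))\sqrt{kV_{\mathrm d}\log k}$. This is immediate if $V_{\mathrm d}=0$, so assume $V_{\mathrm d}>0$. By achievability, we may restrict attention to codes with $D_k\le1+O(\sqrt{\log k/k})$. Theorem 4 applies to them.

The idea is that such a code must still work on noise events of probability slightly above $k^{-1/2}$. The expansion (24) then extends to those events. Fix $\varepsilon\in(0,\frac14)$.

*Step 1: the decoder stays good.* We have $\mathbb Ee^{\Sigma_g-\imath}\le1$, so $\mathbb E(\Sigma_g-\imath)_+\le1$. By (3) and (5), $\mathbb E(\Delta_g)_+=O(1)$. With the bound on $D_k$, this gives

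$$\mathbb E(|X-g(B)|^2-k)_+=O(\sqrt{k\log k}).$$

So $g$ is good under every law whose density relative to that of $(X,B)$ is at most $k^{1/2-\varepsilon}$. Lemma 3 applies to all such laws.

*Step 2: the gradient stays small.* Regard $F$ in (24) as a function of the noise, with $\mathcal T^+$ fixed. Suppose that, given $\mathcal T^+$, a vector $N^\dagger$ has density at most $k^{1/2-\varepsilon}$ relative to the standard Gaussian law. We claim that

$$\nabla F(N^\dagger)\approx0.\tag{38}$$

By (F2), couple the noises given $\mathcal T^+$ so that $\|N^\dagger-N\|^2\le\log k$, and put $B^\dagger=A+N^\dagger$. By Step 1, $(X,B^\dagger)$ forms a balanced system. Lemma 1(b) gives $g(B^\dagger)\approx g(B)$.

Next draw $X^\dagger$ from the original posterior $P_{X|B}$ evaluated at $B^\dagger$. The pair $(X^\dagger,B^\dagger)$ obeys the same density bound, so it too is balanced. Its conditional means satisfy $U^\dagger\approx g(B^\dagger)\approx U$ and $A^\dagger\approx f(X^\dagger)$. Write $\hat a(b)=\mathbb E[A|B=b]$. Lemma 1(c) gives

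$$\hat a(B^\dagger)=\mathbb E[f(X^\dagger)|B^\dagger]\approx\hat a(B).$$

Also $HH^\top N^\dagger\approx HH^\top N$. Since $\nabla F(z)=A-\hat a(A+z)-c+HH^\top z$, the claim follows from (23).

*Step 3: a moderate deviation.* Let $v=\operatorname{Var}[q_c-q_a|\mathcal T^+]$. By Theorem 4(iii) and Proposition 1, $v\ge(1-\varepsilon)kV_{\mathrm d}$ with probability tending to one. When this holds, put

$$\mathcal E=\big\{q_c-q_a\le-\sqrt{(1-3\varepsilon)v\log k}\big\}.$$

Otherwise let $\mathcal E$ be the whole noise space.

Along any sequence of values of $\mathcal T^+$ satisfying the variance bound, (7) gives, for every real $\theta$,

$$\frac1{\log k}\log\mathbb E\Big[e^{\theta\sqrt{\log k/v}\,(q_c-q_a)}\,\Big|\,\mathcal T^+\Big]\to\frac{\theta^2}2.$$

By the Gärtner–Ellis theorem [23, Thm. 2.3.6], $(q_c-q_a)/\sqrt{v\log k}$ obeys a large deviation principle with speed $\log k$ and rate function $x^2/2$. Hence $\mathbb P[\mathcal E|\mathcal T^+]\ge k^{-1/2+\varepsilon}$ for all large $k$, uniformly in $\mathcal T^+$. Let $\mathbb P^\dagger$ keep the law of $\mathcal T^+$ and condition $N$ on $\mathcal E$.

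*Step 4: the remainder under $\mathbb P^\dagger$.* We use the Maurey–Pisier rotation argument [24]. Let $N'$ be fresh, and let $\varphi$ be independent and uniform on $[0,\pi/2]$. Put

$$N_\varphi=N\cos\varphi+N'\sin\varphi,\qquad\dot N_\varphi=-N\sin\varphi+N'\cos\varphi.$$

Under $\mathbb P$, these are independent standard Gaussian vectors given $(\mathcal T^+,\varphi)$. So $\langle\nabla F(N_\varphi),\dot N_\varphi\rangle=|\nabla F(N_\varphi)|\,\zeta$, where $\zeta$ is standard Gaussian under $\mathbb P$. Jensen's inequality and the density bound give

$$\mathbb E^\dagger\zeta^2\le4\log\mathbb E^\dagger e^{\zeta^2/4}=O(\log k).$$

Under $\mathbb P^\dagger$, the vector $N_\varphi$ meets the hypothesis of Step 2. Also $\mathbb E[F(N')|\mathcal T^+]=0$. Integrating along the path from $N$ to $N'$ and applying the Cauchy–Schwarz inequality yields

$$\mathbb E^\dagger|F(N)|\le\mathbb E^\dagger|F(N)-F(N')|\le\tfrac\pi2\,\mathbb E^\dagger\big[|\nabla F(N_\varphi)||\zeta|\big]=o(\sqrt{k\log k}).\tag{39}$$

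*Step 5: conclusion.* Let $\Xi_0=\mathbb E[\Xi|\mathcal T^+]$. By (3) and (24),

$$\Xi=\Xi_0+q_c-q_a-F.$$

Since $\mathbb Ee^{-\Xi}\le1$, we have $\mathbb P^\dagger[\Xi<-\log k]\le k^{-1/2}$. Together with the definition of $\mathcal E$ and (39), this shows that

$$\Xi_0\ge(1-4\varepsilon)\sqrt{kV_{\mathrm d}\log k}$$

with $\mathbb P^\dagger$-probability tending to one. The event depends only on $\mathcal T^+$, so the same holds under $\mathbb P$.

The negative part satisfies $\mathbb E(\Xi_0)_-\le\mathbb E\Xi_-\le\mathbb Ee^{-\Xi}\le1$. Therefore

$$\mathbb E\Xi=\mathbb E\Xi_0\ge(1-4\varepsilon-o(1))\sqrt{kV_{\mathrm d}\log k}.$$

Let $\varepsilon\to0$ and apply (37). ∎
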